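\documentclass[11pt]{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A pigeonhole proof of the Turaev genus bound on knot Floer width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lowrance proved that the knot Floer width of a knot exceeds its Turaev genus by at most one. We derive this from a single observation about the Kauffman states that generate the knot Floer complex: on the Turaev surface, every face away from the marked edge contains a dot of the state. The observation follows from Euler's formula for a disk. The proof uses no spanning trees, quasi-trees or crossing changes, and it does not assume the alternating case.
\end{abstract}

\maketitle

\section{Introduction}

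The knot Floer homology $\widehat{HFK}(K)$ of a knot $K\subset S^3$ was defined by Ozsv\'ath and Szab\'o \cite{oz} and by Rasmussen \cite{ras}. It is a finitely generated abelian group with an Alexander grading $A$ and a Maslov grading $M$. Its width $w_{HF}(K)$ is the number of consecutive diagonals $A-M=\text{constant}$ needed to cover its support.

A diagram $D$ of $K$ also determines a closed orientable surface $G(D)$, which Turaev \cite{tur} introduced to study the Jones polynomial. The least genus of such a surface is the Turaev genus $g_T(K)$ (cf.\ \cite{das}). The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Lowrance \cite{low}]
\label{main}
Every knot $K\subset S^3$ satisfies
$$w_{HF}(K)\leq g_T(K)+1.$$
\end{theorem}

Two earlier proofs start from the Kauffman state complex of \cite{alt}, and both first convert states into spanning trees of a checkerboard graph. Lowrance \cite{low} proves an exchange lemma for these trees, checks case by case that the width of the complex and the genus of $G(D)$ respond in the same way to a crossing change, and inducts from the alternating case. Dasbach and Lowrance \cite[Section 4]{dl} convert the trees further into quasi-trees of a ribbon graph, using a bijection and a genus formula of Champanerkar, Kofman and Stoltzfus \cite{cks}. We start from the same complex, which is our only input from Floer theory, but we leave the states as they are. One application of the pigeonhole principle (Lemma \ref{dot}) replaces all of the steps just listed.

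Closest in spirit is the work of Stipsicz and Szab\'o \cite{ss}. They bound the width in terms of the number of non-alternating faces of $D$, by noting that an alternating face contributes the same amount to the grading of every state. Truong \cite{tru} adapted their method to prove the weaker form of Theorem \ref{main} in which the dealternating number replaces $g_T(K)$. Their observation about alternating faces corresponds to the case $k=0$ in the proof of Lemma \ref{dot}.

The count of faces inside a closed curve is itself classical. It is the usual way to exclude cycles in Temperley's bijection (cf.\ \cite{kpw}), and it also yields Kauffman's correspondence between states and one-circle splicings \cite{kauf}. Our inequalities \eqref{ab} could be deduced from that correspondence by switching splicings one at a time, as in the degree estimates of \cite{bracket}. The point here is that the count can be applied directly to the circles that define $G(D)$, and then neither the correspondence nor the switching is needed.

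Sections \ref{widsec} and \ref{tursec} recall the definitions of width and of Turaev genus. Section \ref{mainsec} contains the whole proof of Theorem \ref{main}, followed by an example. Section \ref{sharpsec} is a complement, which recovers the exact width of the Kauffman state complex.

\section{Knot Floer Width}
\label{widsec}

\subsection{Kauffman States}

Let $D$ be an oriented diagram of $K$ with $c$ crossings, of which $n_-$ are negative. Since the unknot has width one, we may assume throughout that $c\geq 1$. Let $\Gamma\subset S^2$ be the underlying connected $4$-valent graph, and mark one of its edges with a point $p$. Each crossing has four \emph{corners}. With both strands pointing upward, we call them $N$, $S$, $E$ and $W$, as in Figure \ref{corners}.

\begin{figure}[h]
\begin{tikzpicture}[scale=.9]
\foreach \x in {0,4,8}{
 \node at (\x,.85) {\small $N$};
 \node at (\x,-.85) {\small $S$};
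 \node at (\x-.9,0) {\small $W$};
 \node at (\x+.9,0) {\small $E$};}
\draw[thick,->] (-1,-1) -- (1,1);
\draw[thick,->] (1,-1) -- (-1,1);
\draw[thick] (3,-1) .. controls (3.8,-.2) and (3.8,.2) .. (3,1);
\draw[thick] (5,-1) .. controls (4.2,-.2) and (4.2,.2) .. (5,1);
\draw[densely dashed] (3.6,0) -- (4.4,0);
\draw[thick] (7,1) .. controls (7.8,.2) and (8.2,.2) .. (9,1);
\draw[thick] (7,-1) .. controls (7.8,-.2) and (8.2,-.2) .. (9,-1);
\draw[densely dashed] (8,-.4) -- (8,.4);
\end{tikzpicture}
\caption{A vertex of $\Gamma$ and its two splicings, with chords dashed. The oriented splicing (middle) rounds off $E$ and $W$. The other splicing (right) rounds off $N$ and $S$.}
\label{corners}
\end{figure}

A \emph{Kauffman state} $x$ places a dot in one corner at each crossing, in such a way that the two faces of $\Gamma$ touching $p$ receive no dot and every other face receives exactly one. Its gradings $A(x)$ and $M(x)$ are sums over the dots. At a crossing of sign $\epsilon=\pm1$ the contributions are as follows.
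\begin{equation}
\label{local}
\begin{array}{c|ccc}
 & N & S & E\text{ or }W\\ \hline
A & \epsilon/2 & -\epsilon/2 & 0\\
M & 0 & -\epsilon & 0\\
A-M & \epsilon/2 & \epsilon/2 & 0
\end{array}
\end{equation}

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Theorem 1.2]{alt}}]
\label{complex}
The bigraded group $\widehat{HFK}(K)$ is the homology of a complex freely generated by the Kauffman states of $(D,p)$, with the gradings above, whose differential preserves $A$ and lowers $M$ by one.
\end{theorem}

\subsection{Width}

Write $\delta=A-M$.

\begin{definition}
The \emph{knot Floer width} $w_{HF}(K)$ is $\max\delta-\min\delta+1$, taken over the bigradings in which $\widehat{HFK}(K)$ is nonzero. The \emph{width $w(D,p)$ of the marked diagram} is the same expression, taken over the Kauffman states.
\end{definition}

By Theorem \ref{complex}, the homology vanishes in any bigrading that contains no state. Hence
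\begin{equation}
\label{homineq}
w_{HF}(K)\leq w(D,p).
\end{equation}

\section{Splicings and Turaev genus}
\label{tursec}

\subsection{Circles and Chords}

A \emph{splicing} replaces a crossing by two arcs, which \emph{round off} two opposite corners. We join these arcs by a short \emph{chord}, so that the other two corners lie alongside the chord (see Figure \ref{corners}). Splicing every crossing produces disjoint circles in $S^2$, exactly one of which passes through $p$. The circles and chords together form a trivalent graph $H\subset S^2$, and contracting the chords gives back $\Gamma$. Thus $H$ is connected and has the same faces as $\Gamma$.

As usual, the \emph{$A$-splicing} is the oriented splicing at a positive crossing and the unoriented one at a negative crossing. The \emph{$B$-splicing} is the opposite choice. Call a corner an \emph{$A$-corner} or a \emph{$B$-corner} according to which splicing rounds it off. Using the $A$-splicing at every crossing gives the \emph{$A$-circles}, and we denote their number by $s_A$. The \emph{$B$-circles} and $s_B$ are defined in the same way. Each $A$-corner is rounded off by exactly one $A$-circle, and each $B$-corner by exactly one $B$-circle.

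\subsection{Turaev Surface}

Regard the $A$-circles and $B$-circles as closed walks in $\Gamma$, and attach a disk to $\Gamma$ along each of them. The result is a closed connected orientable surface, the \emph{Turaev surface} $G(D)$ (cf.\ \cite{tur,das}, and \cite[Section 1.1]{ck} for this cell decomposition). It has $c$ vertices, $2c$ edges and $s_A+s_B$ faces, so
\begin{equation}
\label{genus}
2g(G(D))=c+2-s_A-s_B.
\end{equation}

\begin{definition}
The \emph{Turaev genus} $g_T(K)$ is the least value of $g(G(D))$ as $D$ ranges over the diagrams of $K$.
\end{definition}

\section{Knot Floer width and Turaev genus}
\label{mainsec}

\begin{lemma}
\label{dot}
Fix a Kauffman state. Every $A$-circle or $B$-circle $C$ that misses $p$ rounds off a dotted corner.
\end{lemma}

\begin{proof}
Let $H$ be the graph of circles and chords to which $C$ belongs. Let $U\subset S^2$ be the closed disk bounded by $C$ that misses $p$, and let $k$ be the number of chords lying in $U$. The graph $H\cap U$ is connected, because $H$ is connected and a path can leave $U$ only through $C$. If $k=0$, this graph is just $C$. Otherwise it is trivalent, with the $2k$ ends of those chords as its vertices, and so has $3k$ edges. In either case Euler's formula shows that it divides $U$ into $k+1$ faces.

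None of these faces touches $p$, so $U$ contains $k+1$ dots but only $k$ chords. Therefore some crossing has its dot inside $U$ and its chord outside. The short segment from this dot to the midpoint of this chord must cross $C$. In Figure \ref{corners}, the only arc that such a segment can cross is one that rounds off the dotted corner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be a Kauffman state with $a(x)$ dots in $A$-corners and $b(x)$ dots in $B$-corners, so that $a(x)+b(x)=c$. By \eqref{local}, a positive crossing contributes $0$ to $\delta(x)$ if its dot is in an $A$-corner, and $\frac12$ if it is in a $B$-corner. At a negative crossing the respective contributions are $-\frac12$ and $0$. Hence
\begin{equation}
\label{delta}
2\delta(x)=b(x)-n_-.
\end{equation}
All but one of the $A$-circles miss $p$, as do all but one of the $B$-circles. Different circles round off different corners, so Lemma \ref{dot} gives
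\begin{equation}
\label{ab}
a(x)\geq s_A-1\qquad\text{and}\qquad b(x)\geq s_B-1.
\end{equation}
Thus $s_B-1\leq b(x)\leq c+1-s_A$. This interval does not depend on $x$, and by \eqref{genus} its length is $2g(G(D))$. Now \eqref{homineq} and \eqref{delta} give
$$w_{HF}(K)\leq w(D,p)\leq g(G(D))+1.$$
Taking the minimum over $D$ completes the proof.
\end{proof}

Formula \eqref{delta} is not new: equivalent expressions for $\delta$ appear in \cite{dl} and \cite{ss}, and the same formula grades the complex of Baldwin and Levine \cite{bl}.

As an example, take the knot $8_{19}$, drawn as the closure of the positive braid $\sigma_1^3\sigma_2\sigma_1^3\sigma_2$. Here $c=8$, $n_-=0$, $s_A=3$ and $s_B=5$, so $G(D)$ is a torus. Of the eight dots of any state, at least two lie in $A$-corners and at least four lie in $B$-corners. Hence $4\leq b(x)\leq 6$, and $\delta(x)$ is $2$ or $3$. These are the two diagonals that appear in the table of states in \cite{low}.

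\section{The exact width of a diagram}
\label{sharpsec}

Lowrance \cite{low} also showed that the bound on $w(D,p)$ is an equality, and Dasbach and Lowrance \cite[Section 4]{dl} identified the two extreme diagonals. Theorem \ref{main} needs neither fact, but both follow quickly from \eqref{ab} and Kauffman's construction of a state from a single circle \cite{kauf}, which we include.

\begin{theorem}[\cite{low,dl}]
For every choice of $p$, the extreme values of $\delta$ on the Kauffman states of $(D,p)$ are given by
$$2\min\delta=s_B-1-n_-\qquad\text{and}\qquad 2\max\delta=c+1-s_A-n_-.$$
In particular, $w(D,p)=g(G(D))+1$.
\end{theorem}

\begin{proof}
By \eqref{genus} and \eqref{delta}, it suffices to show that each inequality in \eqref{ab} is attained by some state. We treat the first; for the second, exchange $A$ and $B$.

Begin with the $A$-circles. As long as there is more than one circle, the connectedness of $H$ provides a chord joining two different circles, and switching the splicing there merges them. After $s_A-1$ switches a single circle $C$ remains, and at most $s_A-1$ crossings carry the $B$-splicing.

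Each chord now cuts one of the two disks bounded by $C$ into two pieces. Place a dot in the corner alongside the chord, in the piece that does not touch $p$. The two faces touching $p$ receive no dot. Any other face is separated from $p$, within its disk, by exactly one of the chords on its boundary, and so receives exactly one dot. We have therefore built a Kauffman state $x$.

No dotted corner is rounded off by $C$, so a dot can lie in an $A$-corner only at a crossing that carries the $B$-splicing. Hence $a(x)\leq s_A-1$, and equality holds by \eqref{ab}.
\end{proof}

\end{document}
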